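\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\slk}{\mathtt{sl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\begin{document}

\title{Exceptional Legendrian figure-eight knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the exceptional (or non-loose) Legendrian and transverse
figure-eight knots in the $3$-sphere up to contactomorphism, with no
restriction on the classical invariants or the Giroux torsion. This is the
first such classification for a hyperbolic knot. Besides the families that
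come from the open book, there are precisely two sporadic Legendrian knots.
One of them is the only exceptional figure-eight knot in its ambient contact
structure.
\end{abstract}

\maketitle

\section{Introduction}
A full classification of the Legendrian realisations of a knot type in $S^3$
has to cover the tight contact structure $\xist$ as well as infinitely many
overtwisted ones. We write $\xi_d$, $d\in\Z+1/2$, for the overtwisted
structure with $d_3$-invariant~$d$, normalised so that $d_3(\xist)=-1/2$.
Knots are oriented, and they are classified up to \emph{coarse equivalence},
that is, up to coorientation preserving contactomorphism.

\begin{defn}
A Legendrian or transverse knot in an overtwisted contact manifold is
\emph{exceptional} if its complement is tight, and \emph{loose} otherwise.
An exceptional knot is \emph{strongly exceptional} if there is no Giroux
torsion in its complement.
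\end{defn}

Loose knots in a given $\xi_d$ are determined by their knot type and
classical invariants \cite[Theorem~1.4]{etny13}. Exceptional unknots were
classified by Eliashberg and Fraser~\cite{elfr09}. For torus knots, the
partial results of Geiges--Onaran~\cite{geon20} and Matkovi\v{c}~\cite{matk}
were completed by Etnyre--Min--Mukherjee~\cite{emm}. All these knots have a
Seifert fibred complement. No complete classification has been available for
a hyperbolic knot.

The first case to consider is the figure-eight knot. Its realisations in
$\xist$ are the stabilisations of a single knot with $(\tb,\rot)=(-3,0)$, by
work of Etnyre and Honda~\cite{etho01}. Exceptional realisations can be
obtained from the binding of the open book by Lutz twists and Legendrian
approximation \cite{cemm,conw19,etny13}, and the transverse ones of maximal
self-linking number are understood \cite{etny13,etvh11}. Conway and
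Min~\cite{comi20}, in their study of surgeries on this knot, showed that an
exceptional realisation destabilises unless $\tb\in\{-3,0,1,5\}$. They left
the classification open. Here is the answer.

\begin{thm}
\label{thm:main}
Every exceptional Legendrian figure-eight knot in $S^3$ is coarsely
equivalent to exactly one of the following.
\begin{itemize}
\item[(a)] The knots $L^{\pm}_{n,l}$, $n\in\Z$, $l\in\N_0$, with
\[ \tb=n,\qquad \rot=\mp\bigl(n-(-1)^l\bigr). \]
They live in $\xi_{1/2}$ for $l$ even and in $\xi_{-1/2}$ for $l$ odd, and
their complements have Giroux torsion $\lfloor l/2\rfloor$. We have
$S_{\pm}L^{\pm}_{n,l}=L^{\pm}_{n-1,l}$, whereas $S_{\mp}L^{\pm}_{n,l}$ is
loose.
\item[(b)] A strongly exceptional knot $B$ in $\xi_{1/2}$ with
$(\tb,\rot)=(1,0)$.
\item[(c)] A strongly exceptional knot $C$ in $\xi_{3/2}$ with
$(\tb,\rot)=(5,0)$.
\end{itemize}
\end{thm}

Thus there are five strongly exceptional realisations for $\tb=1$ and for
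$\tb=5$, and four for any other value of~$\tb$.

\begin{cor}
\label{cor:transverse}
Up to coarse equivalence, the exceptional transverse figure-eight knots are
the positive push-offs $T_l$ of the $L^-_{n,l}$, one for each $l\in\N_0$.
They have self-linking number $(-1)^l$.
\end{cor}

\begin{rem}
If an overtwisted structure on $S^3$ contains an exceptional realisation of
the unknot or of a torus knot, it contains infinitely many
\cite{elfr09,emm}. By contrast, $C$ is the only exceptional figure-eight
knot in~$\xi_{3/2}$. It does not destabilise, and both its stabilisations are
loose.
\end{rem}

The knots in (a) are the known ones; we recall them in
Section~\ref{section:open-book}. What is new is the existence of $B$ and $C$,
and the completeness of the list. To bound the number of tight structures on
the knot complement we cut along a convex fibre, as in \cite{comi20,etho01}.
The notation is set up in Section~\ref{section:complement}.
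Section~\ref{section:large} treats $|\tb|\geq 2$ by means of edge paths in
the Farey graph, similar to those used by Floyd and Hatcher~\cite{flha82} for
incompressible surfaces. Section~\ref{section:small} deals with the remaining
slopes. The thickening statements for $\tb\notin\{0,1,5\}$, and the counts of
non-thickenable structures of slope $-3$ and~$\infty$, overlap with
\cite{comi20}; we prove them in the form we need. In
Section~\ref{section:sporadic} we construct $B$ and $C$ and prove the
theorem. Their invariants are computed in Section~\ref{section:computations}.

\section{Exceptional knots from the open book}
\label{section:open-book}
We use convex surface theory as in \cite{hond00,hond02}. This includes the
imbalance principle, the sliding of bypasses, their effect on a convex torus,
and the classification of tight structures on solid and thickened tori
\cite{giro00,hond00}.

Let $M$ be the exterior of the figure-eight knot, with meridian $\mu$ and
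Seifert longitude~$\lambda$. The curve $k\mu+j\lambda$ has slope $k/j$.
A \emph{structure of slope $s$} is a tight cooriented contact structure on
$M$ for which $\partial M$ is convex with two dividing curves of slope~$s$.
We count structures up to contactomorphisms that act trivially on
$H_1(\partial M)$, ignoring the characteristic foliation of the boundary.
Structures of slope $n\in\Z$ then correspond to coarse equivalence classes of
Legendrian realisations with $\tb=n$ and tight complement.

A structure \emph{thickens to $s'$} if it contains a boundary-parallel convex
torus with two dividing curves of slope~$s'$. As one moves into~$M$, slopes
increase in the cyclic order of $\R\cup\{\infty\}$. The total angle swept out
is the \emph{twisting} of the collar.

We shall use the following results.
\begin{itemize}
\item[(F1)] The binding $T_0\subset(S^3,\xi_{1/2})$ of the figure-eight open
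book, which has $\slk=1$, has Legendrian approximations $L_n$ with $\tb=n$
and $S_-L_n=L_{n-1}$ for all $n\in\Z$. The exterior of $L_n$ is universally
tight and has no boundary-parallel half Giroux torsion. It has a collar that
is a negative basic slice with inner slope~$\infty$. See \cite{conw19} and
\cite[Section~2.5]{comi20}.
\item[(F2)] Gluing universally tight contact manifolds along an
incompressible pre-Lagrangian torus gives a universally tight contact
manifold~\cite{coli99}.
\item[(F3)] A closed, irreducible, universally tight contact manifold has
finite torsion along any incompressible torus that can be isotoped off every
other incompressible torus~\cite{coli01}.
\end{itemize}

Let $A$ be the structure of slope $\infty$ obtained by removing the basic
slice from the exterior of~$L_1$. \emph{It does not thicken to any integer
slope}, for otherwise the exterior of $L_n$ would contain half Giroux torsion
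for $n\ll 0$.

Continue the basic slice outwards to a universally tight collar of
arbitrarily large twisting. By (F2), its union with $A$ is universally tight.
Cut the collar off at slope $n$ after a twisting between $l\pi$ and
$(l+1)\pi$, and take both coorientations. This defines two knots
$L^{\pm}_{n,l}$, labelled so that $S_{\pm}L^{\pm}_{n,l}=L^{\pm}_{n-1,l}$.
Cutting off at slope $\infty$ after a twisting of $l\pi$, $l\geq 1$, we get
two structures~$A_l^{\pm}$.

\begin{lem}
\label{lem:known}
The knots $L^{\pm}_{n,l}$ are exceptional and pairwise inequivalent. Their
classical invariants, ambient contact structures and stabilisations are as
stated in Theorem~\ref{thm:main}. The structures $A$, $A_l^{\pm}$ are
pairwise inequivalent.
\end{lem}

\begin{proof}
Since $\infty$ and $n-1$ are Farey neighbours, extending the collar from
slope $n$ to $n-1$ by a basic slice of the wrong sign makes it overtwisted.
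So $S_{\mp}L^{\pm}_{n,l}$ is loose, which distinguishes the two signs.
Attaching basic slices likewise distinguishes $A_l^+$ from~$A_l^-$.

Different values of $l$ are distinguished by torsion, cf.~\cite{etny13}.
Glue two copies of any of our structures along pre-Lagrangian boundary tori.
By (F2) and (F3), the supremum of the twisting of its collars is finite. This
supremum does not depend on the coorientation, and it grows by at least $\pi$
when $l$ grows by one.

Up to coorientation, the push-off $T_{l+1}$ of $L^-_{n,l+1}$ is the core of
the half Lutz twist along~$T_l$. Such a twist changes $d_3$ by $-\slk(T_l)$
and reverses the sign of the self-linking number, cf.~\cite{dgs05}. Hence
$\slk(T_l)=(-1)^l$, and the ambient structure is overtwisted with
$d_3=(-1)^l/2$. The rotation numbers follow from $\slk=\tb-\rot$.
\end{proof}

\section{The knot complement}
\label{section:complement}
\subsection{The fibration}
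Let $\Sigma$ be the torus $\R^2/\Z^2$ with the origin blown up to its circle
of directions. Then
\[ M=\Sigma\times[0,1]/(p,0)\sim(\phi p,1),\qquad
\phi=\begin{pmatrix}2&1\\1&1\end{pmatrix}. \]
The fixed points of $\phi$ on $\partial\Sigma$ trace out meridians. The map
$-\mathrm{id}$ induces an involution $\iota$ of $M$ that acts trivially on
$H_1(\partial M)$. We describe slopes on $\Sigma$ by primitive vectors. Note
that $\phi+\phi^{-1}=3$.

\begin{lem}
\label{lem:Farey}
Any path in the Farey graph from a slope to its image under $\phi$ meets the
$\phi$-orbit of $(1,0)$ or that of $(0,1)$.
\end{lem}

\begin{proof}
The $\phi$-translates of the path form a bi-infinite path between the two
eigendirections of~$\phi$. These are separated by the edge from $(1,0)$
to $(0,1)$.
\end{proof}

We orient $M$ by $dy\wedge dx\wedge dt$, so the $(x,y)$-plane shows $\Sigma$
from below. Then $\lambda$ runs counter-clockwise round the puncture.
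A bypass attached from above acts as follows. As one travels along the
attaching arc, the first two dividing curves get joined on the right, the
last two get joined on the left, and the two remaining ends are joined to
each other. We say that the bypass \emph{straddles} the middle curve.

\subsection{Labels}
A \emph{fibre} is a convex surface isotopic to $\Sigma$ with Legendrian
boundary on~$\partial M$. A \emph{layer} is a region $\Sigma\times I$ between
two fibres, and $H$ denotes the layer obtained by cutting $M$ open along a
fibre. Every layer is a composition of bypass attachments, and trivial
bypasses may be omitted~\cite{hond02}.

For a structure of slope $k/j$ with $k\geq 1$, we take the boundary of a
fibre to be a ruling curve. The vertical boundary of a layer then carries
$2k$ dividing arcs, the \emph{strands}. In the universal cover of
$\partial\Sigma$, label the end points of the dividing arcs of a fibre
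counter-clockwise by the integers. Transport these labels to other fibres
along the gaps between the strands. An essential arc issuing from the label
$i$ has a \emph{direction} $v(i)$, a primitive vector whose argument is a
well-defined real number. In $H$ we have
\begin{equation}
\label{eqn:gluing}
v_{\mathrm{top}}(i)=\phi\,v_{\mathrm{bottom}}(i+2j),
\end{equation}
where $\phi$ is lifted so as to have fixed arguments. After edge rounding,
\emph{the bottom label $i$ is joined to the top label $i+1$}. We call the
joining arc strand~$i$.

Whenever $\det(u,w)=1$, the argument of $w$ is understood to exceed that of
$u$ by less than~$\pi$. Twisting of a dividing set along $\partial\Sigma$ can
be undone by sliding $\partial M$ along~$\lambda$. If a dividing set has an
odd number of arcs, all of them essential, then $\iota$ interchanges the two
ways of giving signs to its regions.

\subsection{Vertical discs}
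For an arc in $\Sigma$ of slope $u$ we write $D_u$ for the vertical disc over
it in a given layer, made convex with Legendrian boundary. The points where
$\partial D_u$ meets the dividing set of the boundary of the layer are the
\emph{crossings}. The dividing set of $D_u$ is a chord diagram with end
points between the crossings. A chord is \emph{short} if it encloses a single
crossing.

If there are at least four crossings, there are at least two short chords,
and each of them yields a bypass inside the layer that straddles the enclosed
crossing. If there are exactly two short chords, then all chords are parallel
and the two enclosed crossings are antipodal.

\section{Number of tight structures for $|\tb|\geq 2$}
\label{section:large}
In this section the slope is $n=k/j$ with $k\geq 2$ and $j=\pm1$. We call a
structure or a layer \emph{rigid} if none of its fibres has a
boundary-parallel dividing arc. A structure that is not rigid has a bypass
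along~$\lambda$. It therefore thickens to $\infty$ if $n\geq 2$, and to $n+1$
if $n\leq -2$.

\begin{prop}
\label{prop:rigid}
There is at most one rigid structure for each of $n=-3$ and $n=5$, and none
for any other $n$ with $|n|\geq 2$.
\end{prop}

We shall use the following observation repeatedly.
\begin{itemize}
\item[($*$)] In a rigid layer, no bypass is attached along an arc in the
vertical boundary that crosses three consecutive strands.
\end{itemize}
Indeed, such an arc slides onto the bottom fibre, where the bypass creates a
boundary-parallel arc.

\subsection{Bypasses in rigid layers}
A fibre in a rigid layer has one of two kinds of dividing set. Either there
are $k$ parallel arcs and a number $\equiv k \pmod 2$ of closed curves
parallel to them. Or there are only arcs, along the three slopes of a Farey
triangle, with multiplicities $\equiv k\pmod 2$. We record such a set by
listing the directions at $k$ consecutive labels, with exponents for
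multiplicities. Adjacent parallel arcs bound a \emph{rectangle}.

An attaching arc $\delta$ consists of two segments. Suppose one of them cuts
a half-disc off a region. Then the bypass is trivial or creates a
contractible dividing curve, unless all three points of $\delta$ lie on one
dividing curve and this curve borders an annular region.

\begin{lem}
\label{lem:rectangle}
In a rigid layer, the attaching arc $\delta$ of a non-trivial bypass does not
run across a rectangle.
\end{lem}

\begin{proof}
Suppose $\delta$ starts on the arc $a$ and straddles the adjacent parallel
arc~$a'$. If $\delta$ ends on neither of them, the bypass joins $a$ and $a'$
into a boundary-parallel arc. If it ends on~$a'$, its second segment lies in
an annular region and is parallel to~$\partial\Sigma$. Then $\delta$ is
parallel to $\partial\Sigma$ and crosses three consecutive labels, so again
a boundary-parallel arc appears.

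If $\delta$ ends on $a$, the dividing set is $(u^2,w^{k-2})$ at the labels
$1,\ldots,k$, where $\det(u,w)=1$ and $\delta$ runs along a closed curve of
slope~$w$. For one order of the two end points on $a$ we get a
boundary-parallel arc. For the other we get $((u+w)^2,w^{k-2})$. In the layer
of this bypass, take $D_u$ with its bottom edge in the rectangle. Its
crossings lie on the strands $1,0,k,k+1$, in this cyclic order. So a short
chord encloses the crossing on strand $1$ or, symmetrically, that on strand
$k+1$. In the first case, slide the end of the attaching arc from strand
$k+1$ along the bottom dividing arc to strand~$2$. This contradicts~($*$).
\end{proof}

\begin{lem}
\label{lem:even}
There is no rigid structure with $k$ even.
\end{lem}

\begin{proof}
Every dividing arc borders a rectangle. So a non-trivial bypass either
straddles a closed curve, or has its three points on one arc that borders an
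annular region. In both cases all $k$ arcs are parallel, and the bypass meets
at most one of them, because the number of closed curves is even. Hence the
set of slopes on the fibre never changes. But $\phi$ preserves no finite,
non-empty set of rational slopes.
\end{proof}

From now on $k$ is odd. A dividing set is \emph{based at $w$} if it has at
least $k-2$ arcs of slope~$w$. The middle $k-2$ of these form its
\emph{band}. The base is unique if $k\geq 5$.

\begin{lem}
\label{lem:moves}
A non-trivial bypass attached from above in a rigid layer is either disjoint
from the band for some base, or it is a \emph{transfer}
\[ (u^b,u+w,w^c)\longrightarrow(u^{b-2},u+w,w^{c+2}),
\qquad b\geq 3,\quad\det(u,w)=1. \]
The attaching arc of a transfer is unique. The labels of the central arcs of
direction $u$ and $w$ are unchanged by it, and they differ by $(k+1)/2$.
\end{lem}

\begin{proof}
If all arcs are parallel, the bypass misses the band by
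Lemma~\ref{lem:rectangle}. Otherwise it straddles an arc of multiplicity one.
Draw this arc as the diagonal $u+w$ of the parallelogram spanned by $u$
and~$w$. The attaching arc then joins two sides of the parallelogram.

If these sides have different slopes, the arc is parallel to
$\partial\Sigma$, which is excluded. If both have slope $u$ and $b=1$, or
both have slope $w$ and $c=1$, the arc misses a band. In the remaining cases
we apply the bypass rule. For two sides of slope $w$ it produces
boundary-parallel arcs. For two sides of slope $u$ it removes the two outer
arcs of slope $u$ and adds one arc of slope $w$ on either side of the
existing ones. The two central labels differ by $(b+c)/2+1=(k+1)/2$.
\end{proof}

\subsection{Layers with a fixed base}
An \emph{$m$-layer} with base $w$ is a layer whose bottom and top dividing
sets, at the labels $1,\ldots,k$, are
\[ (u,u+w,w^{k-2})\quad\text{and}\quad(u-(m+1)w,\,u-mw,\,w^{k-2}), \]
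with $\det(u,w)=1$. We call a $(-2)$-layer a \emph{twist}.

\begin{lem}
\label{lem:m-layer}
For a rigid $m$-layer the following hold.
\begin{itemize}
\item[(i)] $m\neq 0,1$.
\item[(ii)] If $m=-1$, the layer is $I$-invariant. Otherwise a twist can be
split off at either end, leaving an $(m+1)$-layer.
\item[(iii)] If $m=\pm3$, the layer is determined by its boundary.
\end{itemize}
\end{lem}

\begin{proof}
The disc $D_w$ has two crossings. Cutting along it gives a solid torus~$V$,
whose contact structure determines that of the layer. Relative to the
longitude $w$, the two dividing curves of $V$ have slope $1/m$. Indeed, the
slope is $-1$ for the invariant layer; for $m=0$ the two arcs of direction
$u$ close up to a meridian; and changing $m$ by one amounts to a Dehn twist
along~$w$. Thus $m\neq 0$, and for $m=-1$ the tight structure is unique.

On the bottom fibre there are four attaching arcs that miss the band and run
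once along~$w$. They straddle one of the arcs $u$, $u+w$ and have their two
ends on the other, in either order. One order gives a twist, and changes the
slope of $V$ to $1/(m+1)$. The other creates a closed dividing curve of
slope~$w$, and changes the slope of $V$ to~$0$. For each order, the two
choices of straddled arc give the two basic slices between the slopes in
question. If $m\neq 0,-1$, then $V$ has a basic slice with inner slope
$1/(m+1)$ as a collar. The same discussion applies at the top, which
proves~(ii).

If $m\geq 1$, then $V$ has a basic slice with inner slope $0$ as a collar,
and $V$ is determined by its sign. For $m=1$ both signs occur. The
corresponding bypass that straddles $u$ creates boundary-parallel arcs. This
excludes $m=1$ and proves (iii) for $m=3$.

For $m=-3$, consider the meridian disc $D_{u+w}$ of~$V$. Its six crossings
lie, in cyclic order, on the bottom arc $u+w$, the strands $1,0$, the top arc
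$u+3w$, and the strands $k,k+1$. The first crossing can be slid to
strand~$2$. So by ($*$) no short chord encloses the crossing on strand~$1$.

Of the five chord diagrams, three consist of parallel chords. They are
permuted by rotating $V$ along its dividing curves, and tight structures on
$V$ are classified by the relative Euler class. So if one of the three
occurs, each of them occurs for a suitable choice of disc. One of them has
the forbidden short chord, and so does one of the other two diagrams. This
leaves a single possibility.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}
Decompose a rigid structure into a cyclic sequence of non-trivial bypass
attachments. We claim that it can be written as a cyclic sequence of $N$
pieces, each an $m_i$-layer with base $v_i$ followed by $(k-3)/2$ transfers,
such that, extending periodically,
\begin{itemize}
\item[(1)] $\det(v_i,v_{i+1})=1$, $\;v_{i-1}+v_{i+1}=m_iv_i$, and
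$v_{i+N}=\pm\phi v_i$;
\item[(2)] the central label of $v_{i+1}$ exceeds that of $v_i$ by $(k+1)/2$;
\item[(3)] if $N\geq 2$, then $|m_i|\geq 2$ for all~$i$.
\end{itemize}

\subsubsection{The case $k\geq 5$}
A dividing set without a base admits only a transfer. So (1) and (2) follow
from Lemma~\ref{lem:moves}. For (3) it remains to exclude $m_i=-1$. In that
case the transfer
\[ (u^3,u+w,w^{k-4})\longrightarrow(u,u+w,w^{k-2}) \]
is directly followed by a transfer that straddles the arc $u$ and ends on the
two new arcs of slope~$w$. Each of these new arcs contains half of one of the
two former neighbours of the arc~$u$. Slide the ends of the second attaching
arc onto those halves. It is then disjoint from the first attaching arc, so
the second bypass can be attached first. But then it crosses three parallel
arcs and creates a boundary-parallel one.

\subsubsection{The case $k=3$}
There are no transfers, so the structure is a cyclic sequence of $m$-layers.
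Choose such a decomposition with as few layers as possible. Then no layer has
$m=-1$, and consecutive layers have different bases. If a layer with base $w$
ends in $(u,u+w,w)$, the next base is $-u-w$ or~$-u$. If it is always the
former, then (1)--(3) hold.

Suppose it is the latter. By Lemma~\ref{lem:m-layer}(ii) we find two
consecutive twists
\[ (u-w,u,w)\longrightarrow(u,u+w,w)\longrightarrow(u,w,w-u). \]
They have disjoint interiors even if $N=1$, because $\phi$ does not map any
Farey triangle to an adjacent one. In their union, the top has the same three
arcs as the bottom, with the labels lowered by one.

Each of the three discs $D_u,D_w,D_{w-u}$ has four crossings: one on the
bottom arc of its own slope, one on the top arc of that slope, and one on
each vertical side. By ($*$), the short chords enclose the bottom and top
crossings. The discs cut the layer into two triangular prisms, whose dividing
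sets are thus invariant under the rotation of order three. Each vertical edge
of a prism is crossed by two dividing arcs. Depending on the edge rounding,
these close up in pairs to form three curves, or they continue across the
faces to form two curves. Neither is possible on the boundary of a tight
ball. This proves the claim.

\subsubsection{Conclusion}
By Lemma~\ref{lem:Farey} we may assume that $v_0$ is $(1,0)$ or $(0,1)$. Then
$|\det(v_0,v_N)|=1$. If $N\geq 2$, it follows from (1) and (3) that
$|\det(v_0,v_i)|$ is strictly increasing for $i\geq 0$, a contradiction. So
$N=1$.

If $v_0=(1,0)$, then $v_1=\phi v_0$ and $m_0=3$. Equation (\ref{eqn:gluing})
and (2) give $(k+1)/2=-2j$, so $n=-3$. If $v_0=(0,1)$, then $v_1=-\phi v_0$
and $m_0=-3$. Now $(k+1)/2=k-2j$, so $n=5$. In either case, by Lemmas
\ref{lem:moves} and~\ref{lem:m-layer}(iii), the structure is determined by
the signs of the regions on one fibre. The two choices are interchanged
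by~$\iota$. \qed

\section{The slopes $\infty$, $0$ and $\pm1$}
\label{section:small}
In this section the boundary of a fibre meets the dividing set of
$\partial M$ in two points. For slope $1/j$ it is a ruling curve. For
slope~$0$ it is a curve that crosses one of the two dividing curves twice. In
that case the vertical boundary of $H$ carries one closed dividing curve, and
a boundary-parallel arc at either end. Labels still make sense in layers
obtained by attaching bypasses to a given fibre.

A fibre now has a single dividing arc. It is of \emph{type~I} if the arc is
essential; there is then an odd number of closed curves parallel to it.
Otherwise it is of \emph{type~II}. We then write $p$ for the number of
boundary-parallel closed dividing curves, and $q$ for the (even) number of
non-separating ones. A structure of slope $1/j$ with a fibre of type~II has a
degenerate bypass along~$\lambda$, so it thickens to~$0$.

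Throughout, $u=(1,0)$ and $w=\phi u$.

\begin{lem}
\label{lem:normal}
Given a fibre of type~I, or of type~II with $q>0$, there is one of the same
type (and with the same~$p$) whose dividing set has exactly two
non-separating components, of slope~$u$.
\end{lem}

\begin{proof}
Let $v$ be the slope on the bottom of~$H$. The vertical annulus over a closed
curve of slope $v$ gives a bypass on the top. It acts on the non-separating
components as it would on a closed torus, and it does not affect the others.
So we can first reduce their number to two. Further such bypasses then move
the slope along a Farey path from $\phi v$ to~$v$. By Lemma~\ref{lem:Farey}
we may therefore assume that $v$ is $(1,0)$ or $(0,1)$.

In the second case put $v'=-\phi v$. A closed curve of slope $v+2v'$ meets
the bottom dividing set four times and the top one twice. The resulting
bypass on the bottom changes the slope to $v+v'=-u$.
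\end{proof}

\subsection{Fibres of type~I}
\begin{lem}
\label{lem:I}
Among the structures with a fibre of type~I there is none of slope~$-1$, at
most one of slope~$\infty$, and at most one of slope $1$ that does not
thicken to~$\infty$. There are at most two of slope~$0$.
\end{lem}

\begin{proof}
Choose the fibre as in Lemma~\ref{lem:normal}. For an oriented non-separating
closed curve $c$, consider a convex annulus $c\times I$ whose boundary meets
the dividing sets minimally, and set $e(c)=\chi(R_+)-\chi(R_-)$. As in
\cite[Section~4.2]{hond00}, this is the evaluation of a relative Euler class.
So it is linear in $c$ and additive in layers.

The annulus over $w$ has a single dividing arc, at the bottom. The annulus
over $u$ has a single one at the top. Put $a=e(w)$ and $b=e(u)$, so that
$a,b\in\{\pm1\}$. The two arcs yield degenerate bypasses.

\emph{Step 1: $a=b$.} The bypass at the top splits off a layer $H''$ with
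slopes $u$ and~$w$. As for a basic slice, its Euler class vanishes on $w-u$,
so it takes the value $b$ on both $u$ and~$w$. The remaining layer $H'$ has
slope $u$ at both ends, and its Euler class $e'$ satisfies $e'(u)=0$ and
$e'(w)=a-b$.

Suppose that $a=-b$, and let $c=w-3u=-\phi^{-1}u$. Then $e'(c)=-2b$. So the
annulus over $c$ in $H'$, which has just two dividing arcs, has a half-disc of
sign $-b$ at the bottom. In $M$, this bottom curve $c$ is identified with the
top curve~$-u$. The annulus over $-u$ in $H''$ also has a half-disc of sign
$-b$ along this curve. The two half-discs match up to a disc bounded by a
dividing curve, which contradicts tightness.

\emph{Step 2.} Along a curve $c$ with $\det(u,c)=1$, the sign of a half-disc
determines which component of the dividing set of the fibre it straddles.
By Step~1, the half-discs along $w$ and $w-3u$ on the two sides of the fibre
have opposite signs. So one of our two bypasses straddles the closed curve.

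For a layer from slope $u$ to slope $w$, let $d$ be the top label of the
direction $w$ minus the bottom label of the direction~$u$. By the bypass
rule, a bypass from above along $w$ that straddles the closed curve turns the
arc clockwise from $u$ to~$-w$. So its layer has $d=1$. By the symmetry that
swaps top with bottom and $u$ with~$w$, the same holds for a bypass from
below along~$u$. When $d=1$, the discs $D_u$ and $D_w$ have two crossings
each, so there is only one such tight layer~$E$.

Thus $M$ contains $E$, and we cut $M$ along the bottom of~$E$. Now the bypass
at the bottom straddles the closed curve. After fixing the signs on the fibre
by means of~$\iota$, the value $a=b$ is determined. Since vertical annuli
detect $H^2(H,\partial H)$, so are the numbers $\chi(R_+)-\chi(R_-)$ of $D_u$
and~$D_w$. These two discs cut $H$ into a ball.

\emph{Step 3.} For slope $1/j$, the layer $H$ has $d=-2j$
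by~(\ref{eqn:gluing}).

For slope $-1$, the layer $H\setminus E$ has an arc of direction $w$ at both
ends, and the top label exceeds the bottom one by~$1$. The two arcs close up
to a dividing curve that bounds a disc, which contradicts tightness.

For slope $\infty$ or~$0$, each of $D_u$, $D_w$ has four crossings, and the
two possible chord diagrams have different values of $\chi(R_+)-\chi(R_-)$.
So the structure is determined. For slope $0$ it depends only on which
dividing curve of $\partial M$ meets the fibre.

For slope $1$, the crossings of $D_u$ are
\[ x,\,s_1,\,s_2,\,s_3,\,y,\,s_3',\,s_2',\,s_1'. \]
Here $x$ lies on the bottom arc, $y$ on the closed curve at the top, and the
others on strands. A short chord round $s_1$, $s_2$, $s_1'$ or $s_2'$ gives,
after sliding, a non-trivial bypass for $\partial M$ that misses a ruling
curve of slope~$0$. The new slope is then $\infty$, $0$ or $1/2$, and in each
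case the structure thickens to~$\infty$. If there is no such chord, the short
chords enclose either $x,y$ or $x,s_3,s_3'$. This leaves two diagrams, and
they have different values of $\chi(R_+)-\chi(R_-)$. The disc $D_w$ is
symmetric to~$D_u$, so again the structure is determined.
\end{proof}

\subsection{Fibres of type~II}
The next argument is related to that of \cite{etvh11} for transverse knots of
maximal self-linking number.

\begin{lem}
\label{lem:II}
Consider structures with no fibre of type~I. For each $p\geq 0$, at most two
such structures of slope $\infty$ have $p$ as the minimal value over all
fibres. Every such structure of slope $0$ has a basic slice as a collar.
\end{lem}

\begin{proof}
Choose a fibre with $(p,q)$ lexicographically minimal. By
Lemma~\ref{lem:normal} we may assume that $q=0$, or that $q=2$ and the slope
is~$u$. The dividing set of $\partial H$ consists of $q$ non-separating
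curves at either end, and curves $\gamma_{-r},\ldots,\gamma_r$ parallel
to~$\partial\Sigma$. For slope $\infty$ we have $r=p$, and $\gamma_0$ is made
up of the two arcs and the two strands. For slope $0$ we have $r=p+1$, and
$\gamma_0$ is the closed curve in the vertical boundary.

Let $\beta$ be a core curve of the vertical boundary that meets the dividing
set only in two points of~$\gamma_0$. Either half of
$\partial H\setminus\beta$, pushed into~$H$, is a fibre of type~II with $r$
boundary-parallel closed curves.

The disc $D_u$ crosses each $\gamma_i$ twice, and each of the $q$
non-separating curves at the top once. Suppose a short chord encloses a
crossing on one of the latter. The bypass can be slid onto the top fibre. It
merges $\gamma_r$ and both non-separating curves into a single separating
curve. This reduces $q$ and keeps~$p$, which is impossible.

Suppose a short chord encloses a crossing on $\gamma_i$, $i\neq 0$. The
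bypass can be slid into one half of $\partial H\setminus\beta$. If $|i|<r$,
it merges three parallel curves into one. If $|i|=r$, it replaces $\gamma_i$
and its neighbour by non-separating curves. So for $r\geq 2$ we get a fibre
with $r-2<p$ boundary-parallel closed curves, and for $r=1$ we get a fibre of
type~I. This is impossible as well.

Hence only the two crossings on $\gamma_0$ are enclosed by short chords. They
must then be antipodal, which forces $q=0$, and all chords are parallel. The
same argument now applies to~$D_w$. For slope $\infty$, the structure is
therefore determined by $p$ and the sign of the half-disc on the fibre.

For slope $0$, take a bypass that straddles~$\gamma_0$. Slide its ends along
$\gamma_{\pm1}$ into the vertical boundary. It becomes a non-trivial bypass
for~$\partial M$.
\end{proof}

\begin{prop}
\label{prop:small}
The structures of slope $\infty$ are $A$ and the $A_l^{\pm}$. Every structure
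of slope $0$ or $-1$, and all but at most one of slope~$1$, thicken
to~$\infty$.
\end{prop}

\begin{proof}
Since $A$ does not thicken to~$0$, its fibres are of type~I. By
Lemma~\ref{lem:I}, no other structure of slope $\infty$ has such a fibre. In
particular, reversing the coorientation of $A$ gives $A$ again.

The collar of $A_l^{\pm}$ contains a convex annulus $\lambda\times I$ with a
boundary-parallel arc at either end and $l-1$ closed dividing curves
\cite[Section~5.2]{hond00}. So $A_l^{\pm}$ has a fibre of type~II with
$p=l-1$. By Lemmas \ref{lem:known} and~\ref{lem:II} and induction on~$l$, the
$A_l^{\pm}$ are exactly the two structures whose minimal $p$ equals $l-1$.
This settles slope~$\infty$.

A basic slice of either sign with inner slope $1/j$ and outer slope $0$ can
be built by attaching a bypass to the inner torus away from a ruling curve of
slope~$0$. So a fibre of type~I extends across it to a fibre of type~I. This
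applies to the exteriors of $L^{\pm}_{0,0}$. By Lemma~\ref{lem:I}, these are
the only structures of slope $0$ with a fibre of type~I, and they thicken
to~$\infty$.

Any other structure of slope $0$ thickens by a basic slice to some
slope~$1/j$, by Lemma~\ref{lem:II}. By what we have just said, the inner
piece has a fibre of type~II, so it thickens to~$0$. The total twisting is
now~$\pi$, so the slope $\infty$ occurs on the way.

A structure of slope $-1$ has a fibre of type~II by Lemma~\ref{lem:I}. So it
thickens to~$0$, and hence to~$\infty$. The same holds for a structure of
slope $1$ with a fibre of type~II. The other structures of slope $1$ are
covered by Lemma~\ref{lem:I}.
\end{proof}

\section{The two sporadic knots}
\label{section:sporadic}
We obtain $B$ and $C$ as the duals of Legendrian knots in tight contact
structures on two toroidal fillings of~$M$.

\subsection{The knot $B$}
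Let $T_\phi$ be the closed torus bundle with monodromy~$\phi$. For
$j\in\{0,1\}$ choose directions $\ell(t)$ in $\R^2$ that turn strictly
counter-clockwise, such that $\ell(0)=(1,0)$ and $\ell(t+1)$ is $\phi\ell(t)$
turned by $2\pi j$. The planes spanned by $\ell(t)$ and $\partial_t$ form a
contact structure $\zeta_j$ on~$T_\phi$. By Giroux~\cite{giro99}, $\zeta_0$
and $\zeta_1$ are universally tight and not contactomorphic.

The zero section is Legendrian, and its exterior is a structure of
slope~$1/j$. This exterior contains no convex torus of slope~$0$, since a
Legendrian divide on it would bound an overtwisted disc in~$T_\phi$. For
$j=0$ it is therefore $A$, by Proposition~\ref{prop:small}. We define $B$ by
the exterior for $j=1$.

Legendrian surgery on $B$ gives~$\zeta_1$. Legendrian surgery on
$L^{\pm}_{1,0}$ fills $A$ with a tight solid torus, so it gives~$\zeta_0$.
For $l\geq 1$, the exterior of $L^{\pm}_{1,l}$ contains a torus of slope~$0$.
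Hence $B$ is none of the $L^{\pm}_{1,l}$. In particular its fibres are of
type~I, which gives $\rot(B)=0$.

\subsection{The knot $C$}
\label{subsection:C}
Let $F$ be the quotient of $\R^2$ by the lattice spanned by $(1,\pm1)$, with
the involutions
\[ \sigma(x,y)=(x+1,-y),\qquad\tau(x,y)=(y+1,x). \]
The involution $\tau$ is free, and $\sigma$ fixes the circle $\{y=1/2\}$. Put
$\alpha=5\pi/4$ and
\[ Z=F\times[0,\alpha]\big/\,(P,0)\sim(\sigma P,0),\;
(P,\alpha)\sim(\tau P,\alpha). \]
The contact form
\[ \eta=\cos z\,dx+\sin z\,dy \]
is invariant under $(P,z)\mapsto(\sigma P,-z)$ and
$(P,z)\mapsto(\tau P,2\alpha-z)$. So it descends to the complement of the
circle $J=\{y=1/2,\,z=0\}$ in~$Z$. We orient $Z$ by $\eta\wedge d\eta$. The
two vertical segments over $(0,0)$ and $(1,0)$ form a Legendrian knot $K$ of
length~$2\alpha$.

\begin{lem}
\label{lem:Whitehead}
A Dehn surgery along $J$ turns $Z$ into a manifold $Y$ in which $K$ has
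exterior~$M$. The longitude $\lambda$ runs four times along~$K$, at a normal
direction that is constant in the flat coordinates $(x,y)$. The meridian of
$K$ has slope~$\pm4$.
\end{lem}

\begin{proof}
Unfolding along $\{z=\alpha\}$, we can describe $Z$ as the box
$[0,1]^2\times[0,2\alpha]$ with the following identifications. The bottom is
folded by $y\mapsto 1-y$, the top is folded by $x\mapsto 1-x$, and the sides
are glued by
\[ (s,0,z)\sim(1,s,2\alpha-z),\qquad(s,1,z)\sim(0,s,2\alpha-z). \]
Each of the four vertical edges maps onto~$K$, and the two fold lines make
up~$J$.

After the two folds the box is a ball. The vertical edges form a circle that
divides its boundary into two discs: $D$, made of the faces $y=0,1$, and
$D'$, made of the faces $x=0,1$. The top fold line has both ends on~$D$, and
the bottom one has both ends on~$D'$. The two lines form a single clasp, as
is shown by their spanning discs $\{x=1/2\}$ and $\{y=1/2\}$, which meet in
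the vertical axis of the box. The side gluing identifies $D$ with~$D'$.

So the exterior of $K$ in $Z$ is a solid torus with meridian disc~$D$, and
$J$ is a Whitehead curve in it. One of the surgeries $\pm1$ on a component of
the Whitehead link turns the other component into the figure-eight knot. This
gives~$Y$, with $\lambda=\partial D$. The description of $\lambda$ can be
read off from the faces of the box.

The meridian of $K$ meets $\lambda$ four times. The manifold $Y$ contains the
Klein bottle $\{z=\alpha\}$, so it is not hyperbolic. By
\cite[Chapter~4]{thur}, the non-trivial non-hyperbolic fillings of $M$ have
integer slopes between $-4$ and~$4$. So the slope is~$\pm4$.
\end{proof}

Since the figure-eight knot is amphichiral, we may take the identification of
the exterior of $K$ with $M$ to preserve orientation.

\begin{lem}
\label{lem:tight}
Outside a neighbourhood of $J$ disjoint from~$K$, the plane field $\ker\eta$
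agrees with a universally tight contact structure $\zeta$ on~$Y$.
\end{lem}

\begin{proof}
The pre-Lagrangian torus $\{z=\pi\}$ splits $Y$ into a piece $X$, which
contains the surgery torus, and a twisted $I$-bundle $X'$ over the Klein
bottle. Translation in $x$ extends to a circle action on~$X$. Its orbit space
is a disc, and $\{y=z=0\}$ is an orbit of multiplicity two.

The fillings of slope $\pm4$ are irreducible and toroidal
\cite[Chapter~4]{thur}. So the core of the surgery torus is not fixed, for
then $Y$ would be reducible. Nor is it a regular orbit, for then $Y$ would be
a Dehn filling of~$X'$. Thus $X$ is Seifert fibred with two singular fibres,
and the splitting torus is incompressible.

Perform the surgery inside $U=\{|y-1/2|\leq 1/4,\;z\leq z_0\}$, where
$z_0<\pi/2$. Near $\partial U$, the plane field $\ker\eta$ is defined by the
connection form $dx+\tan z\,dy$. Extend this to a connection form on the
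surgered solid torus. By Stokes's theorem its total curvature is
$\frac12\tan z_0$ plus a constant independent of~$z_0$. For $z_0$ close to
$\pi/2$ this is positive, and then the extension can be chosen with positive
curvature everywhere. This defines~$\zeta$.

On $X$, the structure $\zeta$ is $S^1$-invariant, and the Legendrian orbits
are those in $\{z=\pi/2\}$. They project to a curve of infinite order in the
fundamental group of the base orbifold. So the lift to the universal cover is
$\R$-invariant with no closed dividing curve, and it is tight by Giroux's
criterion~\cite{giro01}. The piece $X'$ is covered by a thickened torus with
the form~$\eta$, so it is universally tight as well. Now apply~(F2).
\end{proof}

In Section~\ref{subsection:classical} we show that the exterior of $K$ in
$(Y,\zeta)$ has slope~$5$, and that the corresponding Legendrian knot $C$ in
$S^3$ has $\rot(C)=0$. The knots $L^{\pm}_{5,l}$ have $|\rot|\in\{4,6\}$, so
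$C$ is none of them.

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose a structure of slope $n$ thickens to~$\infty$. By
Proposition~\ref{prop:small}, it is the union of $A$ and a tight collar from
$\infty$ to~$n$. These slopes are Farey neighbours, so there are two such
collars for each possible twisting. The knot is therefore one of
the~$L^{\pm}_{n,l}$.

Now suppose it does not thicken to~$\infty$. We apply Propositions
\ref{prop:rigid} and~\ref{prop:small}. If $n\geq-2$, then $n=1$ or $n=5$, and
there is at most one structure in each case. These are the exteriors of $B$
and~$C$. If $n\leq-3$, the structure thickens in integer steps to the rigid
structure of slope~$-3$. The exterior of the knot with $\tb=-3$ in $\xist$ is
rigid, because this value of $\tb$ is maximal in~$\xist$ \cite{etho01}. So
our knot is that knot or a stabilisation of it, and it is not exceptional.

The ambient structures of $B$ and $C$ are found in
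Section~\ref{subsection:d3}. They have $d_3\neq-1/2$, so both knots are
exceptional.

It remains to determine the torsion. A torsion domain in a tight manifold is
incompressible, so in $M$ it is boundary-parallel. The exteriors of $B$ and
$C$ contain none, since they do not thicken to~$\infty$. The exterior of
$L^{\pm}_{n,l}$ has a collar of twisting greater than~$l\pi$. Suppose it had
a collar of twisting $(l+1)\pi$. By Proposition~\ref{prop:small} and
Lemma~\ref{lem:known}, the innermost torus of slope $\infty$ in that collar
would bound~$A$. Then $A$ would thicken to~$n$, which is not the case. So the
Giroux torsion is $\lfloor l/2\rfloor$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:transverse}]
A transverse knot is exceptional if and only if a Legendrian approximation
and all its negative stabilisations are exceptional, since their exteriors
exhaust its complement. Transverse knots correspond to Legendrian knots up to
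negative stabilisation \cite[Theorem~2.10]{etho01}. For $\tb<0$, the only
exceptional knots with an exceptional negative stabilisation are
the~$L^-_{n,l}$.
\end{proof}

\section{Some computations}
\label{section:computations}
\subsection{The classical invariants of $C$}
\label{subsection:classical}
Orient $K$ along~$\lambda$, and let $\mu_K,\lambda_K$ be its meridian and
contact longitude. Along~$\lambda$, the contact planes make a left-handed
turn by $4\cdot 2\alpha=10\pi$ relative to the flat coordinates. By
Lemma~\ref{lem:Whitehead} this means
\[ \lambda=4\lambda_K+5\mu_K. \]
The bases $(\mu_K,\lambda_K)$ and $(\mu,\lambda)$ define the same
orientation, so $\mu_K=4\mu+\varepsilon\lambda$ with $\varepsilon=\pm1$.
Then
\[ \lambda_K=-5\mu+\frac{1-5\varepsilon}{4}\,\lambda, \]
and integrality forces $\varepsilon=1$. Hence $\tb(C)=5$, and $(Y,\zeta)$ is
the Legendrian surgery on~$C$.

Outside $U$, the direction $\partial_z$ defines a line field in~$\zeta$, and
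this line field is tangent to~$K$. The curve $J$ meets $D$ algebraically zero
times. So there is a Seifert surface in $M$ that misses the surgered~$U$, and
the relative Euler class vanishes on it. This gives $\rot(C)=0$.

\subsection{The $d_3$-invariants}
\label{subsection:d3}
The invariant $d_3$ is defined for plane fields with torsion Euler class. It
is a homotopy invariant, and it changes sign with the orientation of the
manifold~\cite{gomp98}. Under Legendrian surgery on a knot in $S^3$ with
$\tb=n$ and $\rot=0$ it changes by
\begin{equation}
\label{eqn:d3}
-\tfrac14\bigl(3\operatorname{sign}(n-1)+2\bigr),
\end{equation}
because the trace of the surgery has $c_1=0$, Euler characteristic $1$ and
signature $\operatorname{sign}(n-1)$.

The knots $B$ and $L^-_{1,0}$ both have $(\tb,\rot)=(1,0)$. Their surgeries
$\zeta_1$ and $\zeta_0$ are both homotopic to $\ker dt$. So $B$ lives
in~$\xi_{1/2}$.

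For $C$ we compare $\zeta$ with a negative contact structure on~$Y$. Repeat
the construction of Section~\ref{subsection:C} with
\[ \eta'=\cos\theta(z)\,dx+\sin\theta(z)\,dy, \]
where $\theta'<0$, $\theta(z)=-z$ for $z\leq\pi/2$, and $\theta$ is affine
near $\alpha$ with $\theta(\alpha)=\alpha-2\pi=-3\pi/4$. The proof of
Lemma~\ref{lem:tight} gives a tight positive contact structure $\zeta'$
on~$-Y$.

The contact longitude $\lambda_K'$ of $K$ now satisfies
$\lambda=4\lambda_K'-3\mu_K$, so $\lambda_K'=3\mu+\lambda$. After reversing
the orientation, we find that $(-Y,\zeta')$ is the Legendrian surgery on a
figure-eight knot with tight complement and $(\tb,\rot)=(-3,0)$. The knots
$L^{\pm}_{-3,l}$ have $\rot\neq 0$. By the classification of structures of
slope~$-3$ above, this knot therefore lies in~$\xist$. Formula (\ref{eqn:d3})
gives $d_3(-Y,\zeta')=-1/4$.

The plane fields $\zeta$ and $\zeta'$ are homotopic. To see this, extend
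$\eta$ and $\eta'$ over the surgered $U$ as forms defining $\zeta$
and~$\zeta'$. Both are positive on the circle orbits in $\{z<\pi/2\}$, and
they coincide on $\{z=\alpha\}$. Let $\chi(z)\geq 0$ be a smooth function on
$\R$ that is positive exactly on $(z_0,\alpha)$. Then
\[ (1-s)\eta+s\eta'+s(1-s)\chi(z)\,dz,\qquad s\in[0,1], \]
is a path of nowhere vanishing forms on~$Y$. Hence $d_3(Y,\zeta)=1/4$.
By~(\ref{eqn:d3}), the ambient contact structure of $C$ has
\[ d_3=\frac14+\frac54=\frac32. \]

\end{document}
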